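\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\h}{h}

\title{A Short Construction of the Tutte Polynomial of a $q$-Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Byrne and Fulcher that a matroid or $q$-matroid has a Tutte partition whenever its support lattice has a proper interval decomposition, and that the polynomial of any Tutte partition and the rank generating polynomial determine each other by explicit convolutions. We obtain the partition directly from the rank axioms, and we obtain the inversion formula by factorising its kernel. We also show that every $q$-matroid has a fractional Tutte partition, so that its Tutte polynomial has non-negative coefficients.
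\end{abstract}

\tableofcontents

\section{Introduction}

Crapo \cite{C69} showed that the Tutte polynomial of a matroid enumerates the parts of a partition of the Boolean lattice into intervals. A $q$-matroid \cite{JP18} is defined on a lattice of subspaces instead, and Bollen, Crapo, and Jurrius \cite{BCJ17} proposed that its Tutte polynomial should enumerate a partition of this lattice into prime-free minors. They computed the rank generating polynomial of such a minor. This gave a $q$-analogue $\alpha_q$ of the substitution $(x,y)\mapsto(x+1,y+1)$, and they conjectured a formula $\beta_q$ for its inverse.

Byrne and Fulcher \cite{BF22} identified the appropriate class of partitions, the Tutte partitions. Their main result has three parts. First, a Tutte partition exists if the support lattice has a proper interval decomposition in the sense of Hitzemann and Hochst\"attler \cite{HH10}. Second, $\alpha_q$ and $\beta_q$ are mutually inverse. Third, these maps carry the polynomial of any Tutte partition to the rank generating polynomial and back, so that the choice of partition is immaterial. Theirs is the only proof known to us. Gluesing-Luerssen and Jany \cite[Remark 2.10]{GLJ25} restate the two convolutions as monomial substitutions, and refer to \cite{BF22} for the computations.

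We prove all three parts under the original hypotheses, using only standard facts on subspaces and the finite $q$-binomial theorem. There are two simplifications. The existence proof in \cite{BF22} passes through weightings of covers, totally clopen elements, non-extendable clopen chains, and a second definition of a Tutte partition. We replace this theory by one observation: if there is a prime diamond, then the meet of the coloops does not lie below the join of the loops. The inversion formula is proved in \cite{BF22} by cutting the rows of a double sum at the diagonal, rewriting the exponents on each side, and recombining the pieces, with a further summation for square arrays. We observe that the absolute values and the maximum in $\beta_q$, which force this cutting, can be eliminated. The two summation indices then separate, and the double sum is evaluated in one line.

Section~\ref{sec:prelim} fixes notation. The three parts of the main result are Theorems~\ref{thm:exist}, \ref{thm:inv}, and \ref{thm:main}, which occupy Sections~\ref{sec:part}, \ref{sec:inv}, and \ref{sec:rank} respectively. The last two sections are applications and are not needed for the proof. In Section~\ref{sec:TG} we recover the characterisation of the Tutte polynomial as a $q$-Tutte-Grothendieck invariant. In Section~\ref{sec:all} we interpret the polynomial when there is no Tutte partition, a problem raised in \cite[Section 9]{BF22} and noted again in \cite{GLJ25}.

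\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We let $\mL$ be either the lattice of subspaces of $\F_q^n$, or the lattice of subsets of an $n$-set, in which case we put $q=1$. Its least and greatest elements are $\zero$ and $\one$. The height $\h(v)$ is the dimension or cardinality of $v$, and the length of an interval $[s,t]$ is $\h(t)-\h(s)$.
\end{notation}

Every interval of $\mL$ is a lattice of the same kind. Every element is a join of atoms and a meet of coatoms, and $\h(u\vee v)+\h(u\wedge v)=\h(u)+\h(v)$. There are $\qbin{n}{d}$ elements of height $d$, and each has $q^{d(n-d)}$ complements. With $\mu_i:=(-1)^iq^{\binom{i}{2}}$, the $q$-binomial theorem \cite{St12} reads
\begin{equation}\label{eq:qbin}
 \sum_{i=0}^m\qbin{m}{i}\mu_iX^i=\prod_{i=0}^{m-1}(1-q^iX).
\end{equation}

\begin{definition}
A \emph{matroid} (if $q=1$) or \emph{$q$-matroid} is a pair $M=(\mL,r)$, where $r:\mL\to\Z$ is increasing and satisfies $0\le r(v)\le\h(v)$ and $r(u\vee v)+r(u\wedge v)\le r(u)+r(v)$ for all $u,v\in\mL$. The \emph{nullity} of $v$ is $\nu(v):=\h(v)-r(v)$, and its \emph{rank-lack} is $r(\one)-r(v)$. An element is \emph{independent} if its nullity is $0$ and \emph{spanning} if its rank-lack is $0$. A \emph{loop} is an atom that is not independent, and a \emph{coloop} is a coatom that is not spanning.

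For an interval $A=[s,t]$, the \emph{minor} $M(A)$ has support lattice $A$ and rank function $v\mapsto r(v)-r(s)$. We write $r(A):=r(t)-r(s)$ and $\nu(A):=\nu(t)-\nu(s)$.
\end{definition}

From now on, $M=(\mL,r)$ is a matroid or a $q$-matroid. The function $\nu$ is supermodular. It is also increasing, since $r(v)\le r(u)+\h(u')$ when $u'$ is a complement of $u$ in $[\zero,v]$. Monotonicity, together with submodularity of $r$ and supermodularity of $\nu$, gives for all $s,t,v\in\mL$
\begin{equation}\label{eq:absorb}
 r(s)=0\implies r(v\vee s)=r(v),\qquad\quad
 \nu(t)=\nu(\one)\implies\nu(v\wedge t)=\nu(v).
\end{equation}
In particular, the elements of rank $0$ are closed under joins and those of nullity $\nu(\one)$ are closed under meets.

\begin{notation}
We write $z$ for the greatest element of rank $0$ and $w$ for the least element of nullity $\nu(\one)$. Thus the loops are the atoms below $z$ and the coloops are the coatoms above $w$.
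\end{notation}

\section{Tutte partitions}\label{sec:part}

In this section we prove the existence statement, Theorem~\ref{thm:exist}. As in \cite{BF22}, the plan is to subdivide any interval that contains a prime diamond.

\begin{definition}[\cite{BCJ17,BF22}]
An interval $[u,v]$ of length two is a \emph{prime diamond} if $r(s)=r(u)+1$ whenever $u<s\le v$. An interval, or the minor it supports, is \emph{prime-free} if it contains no prime diamond. Call $[s,t]$ \emph{admissible} if $s$ is independent and $t$ is spanning. A \emph{Tutte partition} of $M$ is a partition $\mP$ of $\mL$ into admissible prime-free intervals. Its polynomial is
\[
 \tau_\mP(M):=\sum_{A\in\mP}x^{r(A)}y^{\nu(A)}.
\]
\end{definition}

If $A$ is admissible, then each element of $A$ has the same nullity and rank-lack in $M(A)$ as in $M$. Hence the admissible intervals of $M(A)$ are admissible in $M$.

\begin{definition}[\cite{HH10}]
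Let $e$ be an atom and $c$ a coatom with $e\nleq c$. A \emph{proper interval decomposition} of $\mL$ at $(e,c)$ is a partition of $\mL$ into $[\zero,c]$, $[e,\one]$, and intervals $[p,k]$ in which $p$ is an atom and $k$ is a coatom.
\end{definition}

There are necessarily $q^{n-1}-1$ parts of the last kind, one for each atom $p\ne e$ not below $c$.

\begin{lemma}\label{lem:hered}
If $\mL$ has a proper interval decomposition, then every interval of $\mL$ has one at each of its pairs of a complementary atom and coatom.
\end{lemma}

\begin{proof}
Take a decomposition at $(e,c)$, with $n\ge2$, and a coatom $g\ge e$. Intersecting the parts with $[\zero,g]$ leaves $[\zero,c\wedge g]$, $[e,g]$, and the intervals $[p,k\wedge g]$ with $p\le g$. The coatoms $c$ and $k$ lie outside $[e,\one]$, so they differ from $g$, and we have a proper interval decomposition of $[\zero,g]$. Repeating this gives one in every height from $1$ to $n$. Finally, any two complementary atom--coatom pairs of an interval are related by a linear automorphism, or by a permutation if $q=1$.
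\end{proof}

\begin{definition}
A \emph{pivot} of $M$ is a pair $(e,c)$ of an atom $e\le w$ and a coatom $c\ge z$ with $e\nleq c$.
\end{definition}

\begin{lemma}\label{lem:pivot}
If $M$ has a prime diamond, then it has a pivot. If $(e,c)$ is a pivot, then $[\zero,c]$, $[e,\one]$, and all intervals $[p,k]$ from an atom $p\nleq c$ to a coatom $k\ngeq e$ are admissible. In particular, so are all parts of a proper interval decomposition at $(e,c)$.
\end{lemma}

\begin{proof}
Let $[u,v]$ be a prime diamond and suppose that $w\le z$. Then $s:=v\wedge w$ has rank $0$, so \eqref{eq:absorb} gives $r(u\vee s)=r(u)$ and $\nu(s)=\nu(v)$. As the diamond is prime, the first equality forces $s\le u$. The second then contradicts $\nu(u)<\nu(v)$. Hence some atom $e\le w$ is not below $z$. Since $z$ is a meet of coatoms, for any such $e$ there is a coatom $c\ge z$ with $e\nleq c$.

For the second claim, an atom not below $c$ is not below $z$, so it is independent. A coatom not above $e$ is not above $w$, so it is spanning. This applies in particular to $e$ and $c$.
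\end{proof}

\begin{theorem}[\cite{BF22}]\label{thm:exist}
If $\mL$ has a proper interval decomposition, then a Tutte partition of $M$ exists.
\end{theorem}

\begin{proof}
Among the partitions of $\mL$ into admissible intervals, of which $\{\mL\}$ is one, choose one with the most parts. If a part $A$ contained a prime diamond, then by Lemmas~\ref{lem:hered} and~\ref{lem:pivot} we could decompose $A$ at a pivot of $M(A)$ into two or more admissible intervals. So every part is prime-free.
\end{proof}

\section{An inversion formula}\label{sec:inv}

We now prove the formula conjectured in \cite[Conjecture 1]{BCJ17}. In this section $q$ is an indeterminate. The result is an identity over $\Z[q]$, so it holds for every integer value of $q$, including $q=1$.

\begin{definition}[\cite{BCJ17}]
For integers $i,j\ge0$, let
\[
 \kappa_{i,j}:=(-1)^{i+j}q^{\binom{|i-j|}{2}}\bigl(1+q^{|i-j|}-q^{\max(i,j)}\bigr).
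\]
The linear maps $P\mapsto\alpha_q*P$ and $P\mapsto\beta_q*P$ on polynomials in $x,y$ are given by
\begin{align*}
 \alpha_q*x^ay^b&:=\sum_{i=0}^a\sum_{j=0}^b\qbin{a}{i}\qbin{b}{j}q^{(a-i)(b-j)}x^iy^j,\\
 \beta_q*x^ay^b&:=\sum_{i=0}^a\sum_{j=0}^b\qbin{a}{i}\qbin{b}{j}\kappa_{a-i,b-j}\,x^iy^j.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:kernel}
For all $i,j\ge0$ we have $\kappa_{i,j}=\mu_i\mu_j\,q^{-ij}(q^i+q^j-q^{i+j})$.
\end{lemma}

\begin{proof}
Both sides are symmetric, so take $i\ge j$ and use $\binom{i-j}{2}=\binom{i}{2}+\binom{j}{2}-ij+j$.
\end{proof}

The factor $q^{-ij}$ will cancel the only term of $\alpha_q$ that couples the two indices.

\begin{theorem}[\cite{BF22}]\label{thm:inv}
For every polynomial $P$ we have $\beta_q*(\alpha_q*P)=P=\alpha_q*(\beta_q*P)$.
\end{theorem}

\begin{proof}
Let $0\le m\le a$ and $0\le\ell\le b$. We compute the coefficient of $x^{a-m}y^{b-\ell}$ in $\beta_q*(\alpha_q*x^ay^b)$ by summing over the intermediate monomials $x^{a-m+i}y^{b-\ell+j}$. Since $\qbin{a}{a-m+i}\qbin{a-m+i}{a-m}=\qbin{a}{m}\qbin{m}{i}$, this coefficient is $\qbin{a}{m}\qbin{b}{\ell}S$, where
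\[
 S:=\sum_{i=0}^m\sum_{j=0}^\ell\qbin{m}{i}\qbin{\ell}{j}q^{(m-i)(\ell-j)}\kappa_{i,j}.
\]
Put $F_m(d):=\prod_{i=0}^{m-1}(1-q^{i-d})$, which vanishes for integers $0\le d<m$. By Lemma~\ref{lem:kernel} and \eqref{eq:qbin},
\begin{align*}
 q^{-m\ell}S&=\sum_{i=0}^m\sum_{j=0}^\ell\qbin{m}{i}\mu_iq^{-\ell i}\,\qbin{\ell}{j}\mu_jq^{-mj}\,(q^i+q^j-q^{i+j})\\
 &=F_m(\ell-1)F_\ell(m)+F_m(\ell)F_\ell(m-1)-F_m(\ell-1)F_\ell(m-1).
\end{align*}
By symmetry, assume that $m\ge\ell$. If $\ell\ge1$, the outer terms vanish because $F_m(\ell-1)=0$. So does the middle term, because $F_m(\ell)=0$ if $m>\ell$ and $F_\ell(m-1)=0$ if $m=\ell$. If $\ell=0$, then $F_\ell=1$, so the outer terms cancel and $S=F_m(0)$. Thus $S=1$ if $m=\ell=0$, and $S=0$ otherwise.

This proves the first equality. On polynomials of bounded degree the two maps are given by square matrices, so the second follows.
\end{proof}

\section{The rank generating polynomial and the Tutte polynomial}\label{sec:rank}

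In this section we complete the proof by relating $\tau_\mP(M)$ to a polynomial that does not involve $\mP$.

\begin{definition}
The \emph{rank generating polynomial} of $M$ is $\rho(M):=\sum_{v\in\mL}x^{r(\one)-r(v)}y^{\nu(v)}$.
\end{definition}

Passing to an admissible interval preserves rank-lack and nullity. Therefore
\begin{equation}\label{eq:add}
 \rho(M)=\sum_{A\in\mP}\rho(M(A))\quad\text{for every partition $\mP$ of $\mL$ into admissible intervals.}
\end{equation}

\begin{proposition}[\cite{BCJ17}]\label{prop:free}
If $M$ is prime-free, with $r(\one)=a$ and $\nu(\one)=b$, then $\rho(M)=\alpha_q*x^ay^b$.
\end{proposition}

\begin{proof}
We claim that $r(v)=\h(v\vee z)-\h(z)$ for all $v$. By \eqref{eq:absorb} it suffices to consider $v\ge z$, so let $v$ be a minimal counterexample in $[z,\one]$. The claim holds for $z$ and, by the maximality of $z$, for its covers. We may therefore choose $u\ge z$ such that $[u,v]$ has length two. By minimality, the elements strictly between $u$ and $v$ have rank $r(u)+1$, while $r(v)\ne r(u)+2$. So $r(v)=r(u)+1$ and $[u,v]$ is prime, a contradiction.

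It follows that $\h(z)=b$, and that $v$ has rank-lack $n-\h(v\vee z)$ and nullity $\h(v\wedge z)$. To specify an element $v$ of rank-lack $i$ and nullity $j$, choose $t=v\vee z$ in $\qbin{a}{i}$ ways, choose $s=v\wedge z$ in $\qbin{b}{j}$ ways, and choose $v$ among the $q^{(a-i)(b-j)}$ complements of $z$ in $[s,t]$.
\end{proof}

\begin{theorem}[\cite{BF22}]\label{thm:main}
Every Tutte partition $\mP$ of $M$ satisfies
\[
 \rho(M)=\alpha_q*\tau_\mP(M)\qquad\text{and}\qquad\tau_\mP(M)=\beta_q*\rho(M).
\]
In particular, all Tutte partitions of $M$ have the same polynomial.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:free} to each term of \eqref{eq:add}, and then apply Theorem~\ref{thm:inv}.
\end{proof}

We call $\tau(M):=\beta_q*\rho(M)\in\Z[x,y]$ the \emph{Tutte polynomial} of $M$, whether or not $M$ has a Tutte partition. Since $\beta_1*x^ay^b=(x-1)^a(y-1)^b$, for a matroid this is the classical Tutte polynomial.

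\section{$q$-Tutte-Grothendieck invariants}\label{sec:TG}

The axiomatic description of $\tau$ in \cite{BF22} now follows quickly. The axioms presuppose proper interval decompositions. We therefore fix $q$ and let $\M$ be the class of all $M$ whose support lattice has such a decomposition or has height $0$. This class is closed under minors by Lemma~\ref{lem:hered}, and for $q=1$ it consists of all matroids.

\begin{definition}[\cite{BF22}]
A function $f:\M\to\Z[x,y]$ is a \emph{$q$-Tutte-Grothendieck invariant} if the following hold.
\begin{enumerate}
\item It is invariant under rank-preserving lattice isomorphisms.
\item If $M$ is prime-free, then $f(M)=f(M([\zero,e]))\,f(M([e,\one]))$ for every atom $e$.
\item If $M$ is not prime-free, then for every independent atom $e\le w$ there is a proper interval decomposition $\mP$ at a pivot $(e,c)$ such that $f(M)=\sum_{A\in\mP}f(M(A))$.
\end{enumerate}
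\end{definition}

In \cite{BF22}, the choice of $c$ above all loops is made in the paragraph preceding the axioms. We have written it into the third axiom.

\begin{corollary}[\cite{BF22}]
Exactly one $q$-Tutte-Grothendieck invariant takes the value $x$ on an independent atom and $y$ on a loop, namely $\tau$.
\end{corollary}

\begin{proof}
The first axiom is clear for $\tau$. If $M$ is prime-free, then so are its minors, and $\tau(M)=x^{r(\one)}y^{\nu(\one)}$ by Theorem~\ref{thm:main}. This gives the second axiom and the values in height one. Every independent atom $e\le w$ belongs to a pivot, by the proof of Lemma~\ref{lem:pivot}, and Lemma~\ref{lem:hered} supplies a decomposition there. Applying $\beta_q$ to \eqref{eq:add} shows that $\tau$ is additive over \emph{every} proper interval decomposition at a pivot, which gives the third axiom.

Let $f$ be another such invariant. It agrees with $\tau$ in height one, and the second axiom then forces the value $1$ in height zero. In greater height, the second axiom, or the third together with Lemma~\ref{lem:pivot}, expresses $f(M)$ through smaller minors by a relation that $\tau$ also satisfies. Hence $f=\tau$ by induction.
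\end{proof}

\section{The Tutte polynomial of an arbitrary $q$-matroid}\label{sec:all}

The subspace lattice of $\F_2^n$ has no proper interval decomposition when $n\ge5$ \cite{HH10}, and some $q$-matroids have no Tutte partition \cite[Section 9]{BF22}. Srinivasan \cite{Sr14} gave a linear-algebraic substitute for the missing decompositions. For our purpose it is enough to use all of the intervals $[p,k]$ of Lemma~\ref{lem:pivot} at once, with equal weights.

\begin{definition}
A \emph{fractional Tutte partition} of $M$ assigns a rational weight $\lambda(A)\ge0$ to each admissible prime-free interval $A$, in such a way that $\sum_{A\ni v}\lambda(A)=1$ for every $v\in\mL$.
\end{definition}

The Tutte partitions are exactly the fractional ones with weights in $\{0,1\}$.

\begin{theorem}\label{thm:frac}
Every $M$ has a fractional Tutte partition, and every such partition $\lambda$ satisfies
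\[
 \tau(M)=\sum_A\lambda(A)\,x^{r(A)}y^{\nu(A)}.
\]
In particular, the coefficients of $\tau(M)$ are non-negative integers.
\end{theorem}

\begin{proof}
As in \eqref{eq:add}, we have $\rho(M)=\sum_A\lambda(A)\rho(M(A))$. The formula follows from Proposition~\ref{prop:free} and Theorem~\ref{thm:inv}.

We prove existence by induction on $n$. If $M$ is prime-free, give $\mL$ weight $1$. Otherwise, take a pivot $(e,c)$. Give weight $1$ to $[\zero,c]$ and to $[e,\one]$, and weight $q^{2-n}$ to each interval $[p,k]$ from an atom $p\nleq c$ to a coatom $k\ngeq e$. These intervals are admissible by Lemma~\ref{lem:pivot}, and the first two are disjoint from each other and from the rest.

Let $v$ lie outside the first two intervals and have height $d$. The atoms $p\le v$ with $p\nleq c$ are the $q^{d-1}$ complements of $v\wedge c$ in $[\zero,v]$. The coatoms $k\ge v$ with $k\ngeq e$ are the $q^{n-d-1}$ complements of $v\vee e$ in $[v,\one]$. So $v$ lies in exactly $q^{n-2}$ of the intervals $[p,k]$, and every element of $\mL$ is covered with total weight $1$. By induction, the minor on each of our intervals has a fractional Tutte partition. Multiplying each by the weight of its interval and adding gives one for $M$.
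\end{proof}

\begin{example}
Let $M$ be the rank-one $q$-matroid on $\F_2^5$ with $\h(z)=3$. It is shown in \cite[Section 9]{BF22} that $M$ has no Tutte partition. At a pivot, $[\zero,c]$ and $[e,\one]$ are prime-free and contribute $xy^3$ and $y^4$. There are $15\cdot8$ intervals $[p,k]$, each of rank $0$, nullity $3$, and weight $1/8$. Hence $\tau(M)=xy^3+y^4+15y^3$, which agrees with the value of $\beta_q*\rho(M)$ computed there.
\end{example}

\section{Acknowledgements}

Theorems~\ref{thm:exist}, \ref{thm:inv}, and \ref{thm:main} and the corollary in Section~\ref{sec:TG} are due to Byrne and Fulcher \cite{BF22}. From their proofs we have kept the idea of subdividing at an atom below all coloops and a coatom above all loops, the additivity \eqref{eq:add}, the use of the zeros of \eqref{eq:qbin}, and the induction for uniqueness. Prime-free minors, the maps $\alpha_q$ and $\beta_q$, and the count that ends the proof of Proposition~\ref{prop:free} are due to Bollen, Crapo, and Jurrius \cite{BCJ17}. The kernel $q^{ij}$ of $\alpha_q$ also occurs in a well-known form of the infinite $q$-binomial theorem, equivalent to the pentagon identity \cite{Ka04}, which we have not used.

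\end{document}
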